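\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}}
\newcommand\F{\mathcal{F}}
\newcommand\E{\mathcal{E}}
\newcommand\Ex{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title{On the norm of the $(\kappa,a)$-generalized Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Hausdorff--Young inequality for the $(\kappa,a)$-generalized Fourier transform $\F_{\kappa,a}$ on $\R^d$. We prove that the Babenko--Beckner theorem extends to every $a<1$, every root system and all $1\le p\le2$, provided that $\lambda_{\kappa,a}=(2\langle\kappa\rangle+d-2)/a$ is large enough. The $L^p\to L^{p'}$ norm then equals $(p^{1/p}/p'^{1/p'})^{\lambda_{\kappa,a}+1}$, and for $1<p<2$ the only extremal functions are $ce^{-b|x|^a}$. In particular, this holds for all $d\ge3$ and all $\kappa\ge0$ when $a$ is less than an absolute constant.

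The same value of the norm is obtained for the Kobayashi--Mano inversion operator $\F_{0,1}$ in every dimension $d\ge2$. For $a>1$, $a\ne2$, the Gaussian is never extremal. As an application, we get a sharp entropic uncertainty principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p\le2$ and $\frac1p+\frac1q=1$, and equip $\R^d$ with the measure $(2\pi)^{-d/2}dx$. For the Fourier transform
\[
\F(f)(y)=(2\pi)^{-d/2}\int_{\R^d}f(x)e^{-i\langle x,y\rangle}\,dx,
\]
Babenko \cite{Ba61} (for even $q$) and Beckner \cite{Be75} (for all $q$) proved the sharp inequality
\begin{equation}\label{BB}
\|\F(f)\|_q\le\bigl(p^{1/p}q^{-1/q}\bigr)^{d/2}\|f\|_p.
\end{equation}
Lieb \cite{Li90} showed that for $1<p<2$ equality holds only for $c\exp(-\langle Mx,x\rangle+\langle z,x\rangle)$, where $M$ is a real positive definite matrix and $z\in\mathbb C^d$.

Let $\Omega\subset\R^d$ be a root system, $\kappa\ge0$ a multiplicity function, $\langle\kappa\rangle=\frac12\sum_{\xi\in\Omega}\kappa(\xi)$, and $\Delta_\kappa$ the Dunkl Laplacian \cite{DX14}. For $a>0$ put
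\[
\lambda_\kappa=\langle\kappa\rangle+\frac{d-2}2,\qquad \lambda_{\kappa,a}=\frac{2\lambda_\kappa}a,\qquad v_\kappa(x)=\prod_{\xi\in\Omega}|\langle\xi,x\rangle|^{\kappa(\xi)},
\]
and suppose that $\lambda_{\kappa,a}>-1$. The measure $d\mu_{\kappa,a}=c_{\kappa,a}|x|^{a-2}v_\kappa(x)\,dx$ is normalized by $\int e^{-|x|^a/a}\,d\mu_{\kappa,a}=1$. Ben Sa\"{\i}d, Kobayashi, and {\O}rsted \cite{BKO12} introduced the unitary operator
\[
\F_{\kappa,a}=\exp\Bigl(\frac{i\pi}2(\lambda_{\kappa,a}+1)\Bigr)\exp\Bigl(\frac{i\pi}{2a}\bigl(|x|^{2-a}\Delta_\kappa-|x|^a\bigr)\Bigr)
\]
on $L^2(\R^d,d\mu_{\kappa,a})$. It has a continuous symmetric kernel $B_{\kappa,a}(x,y)$ with $B_{\kappa,a}(0,y)=1$. The operator $\F_{\kappa,2}$ is the Dunkl transform, and $\F_{0,1}$ is the inversion operator of the minimal representation of $O(d+1,2)$, studied by Kobayashi and Mano \cite{KM11}.

The Hausdorff--Young inequality for $\F_{\kappa,a}$ has so far been obtained by interpolation from bounds for the kernel. Let us recall what is known about such bounds:

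\smallbreak
\textbullet\ \ $\|B_{\kappa,a}\|_\infty=1$ if $\frac2a\in\mathbb N$ and $\lambda_\kappa\ge0$; see Constales, De Bie, and Lian \cite{CBL18} and Gorbachev, Ivanov, and Tikhonov \cite[Theorem 1.1]{GIT23};

\smallbreak
\textbullet\ \ $\|B_{\kappa,a}\|_\infty<\infty$ if $d\ge2$ and $0<a\le1$ \cite{TT25};

\smallbreak
\textbullet\ \ $\|B_{\kappa,a}\|_\infty>1$ if $a\in(1,2)\cup(2,\infty)$ \cite[Theorem 1.2]{GIT23}, and the kernel can be unbounded \cite{BLM23}.

\smallbreak
At best, interpolation gives the constant $1$. On the other hand, $\F_{\kappa,a}$ fixes the Gaussian $e^{-|x|^a/a}$, whose $L^p$ norm is $p^{-(\lambda_{\kappa,a}+1)/p}$. The analogue of \eqref{BB} is therefore
\begin{equation}\label{main}
\|\F_{\kappa,a}(f)\|_{q,d\mu_{\kappa,a}}\le A\,\|f\|_{p,d\mu_{\kappa,a}},\qquad A=\bigl(p^{1/p}q^{-1/q}\bigr)^{\lambda_{\kappa,a}+1}.
\end{equation}
It is sharp whenever it is true. For $1<p<2$ its constant is exponentially small in $\lambda_{\kappa,a}$.

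The question of sharp inequalities for $\F_{\kappa,a}$ was raised by Johansen \cite{Jo16}, and the sharp Pitt inequality in $L^2$ was found in \cite{GIT16}. For radial functions, \eqref{main} is the Babenko inequality for the Hankel transform, which goes back to Fitouhi \cite{Fi87}; see also \cite{Bo15} for the rank-one Dunkl transform. If $d=2$, $\kappa\equiv0$, and $\frac2a\in\mathbb N$, the substitution $z\mapsto z^{2/a}$ reduces \eqref{main} to \eqref{BB}. We know of no earlier result on \eqref{main} for $a\ne2$ beyond reductions of this kind.

Our main result is the following.

\begin{theorem}\label{thm1}
For each $a_0\in(0,1)$ there is $\lambda_0>0$, depending only on $a_0$, with the following property. Let $d\ge1$, $\Omega$, and $\kappa\ge0$ be arbitrary, and let
\[
0<a\le a_0,\qquad \lambda_{\kappa,a}\ge\lambda_0.
\]
Then \eqref{main} holds for all $1\le p\le2$. For $1<p<2$, equality holds if and only if $f(x)=ce^{-b|x|^a}$ with $c\in\mathbb C$ and $b>0$.
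\end{theorem}

No arithmetic condition on $a$ is needed. The theorem applies to any fixed $a<1$ once $d+2\langle\kappa\rangle$ is large. Since $\lambda_{\kappa,a}\ge1/a$ for $d\ge3$, it also applies to all $d\ge3$ and all $\kappa$ simultaneously once $a$ is less than an absolute constant.

We do not compute $\lambda_0$. For $\kappa\equiv0$ we can give explicit conditions and include the endpoint $a=1$.

\begin{theorem}\label{thm2}
Let $\kappa\equiv0$. Inequality \eqref{main} holds if

\smallbreak
\textbullet\ \ $d\ge2$, $a=1$, and $1\le p\le2$, or

\smallbreak
\textbullet\ \ $d\ge3$, $1<p<2$, and $0<a\le\frac{d-2}{d+4q}$.
\end{theorem}

In the negative direction, the value $a=1$ is the true threshold, however large the dimension or the multiplicity may be.

\begin{theorem}\label{thm3}
If $d\ge1$, $\kappa\ge0$, and $a\in(1,2)\cup(2,\infty)$, then \eqref{main} fails for every $p\in(1,2)$.
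\end{theorem}

Differentiating \eqref{main} at $p=2$, as in \cite{Be75}, gives the sharp form of the entropic inequality of \cite{Jo16}.

\begin{corollary}
Let the parameters be as in Theorem~\ref{thm1} or as in the first case of Theorem~\ref{thm2}. If $f\in L^1\cap L^2(\R^d,d\mu_{\kappa,a})$, $\|f\|_2=1$, and $g=\F_{\kappa,a}(f)$, then
\[
-\int|f|^2\log|f|^2\,d\mu_{\kappa,a}-\int|g|^2\log|g|^2\,d\mu_{\kappa,a}\ge2(\lambda_{\kappa,a}+1)(1-\log2),
\]
whenever both integrals converge absolutely. Normalized Gaussians give equality.
\end{corollary}

The classical proofs of \eqref{BB} use translations and tensor products, which are not available for $\F_{\kappa,a}$. We use instead that $\F_{\kappa,a}$ acts on spherical harmonics of degree $j$ as a Hankel transform of order $\lambda_{\kappa,a}+2j/a$. For large $\lambda_{\kappa,a}$, the norm of this transform is about $(p-1)^{j/a}A$. Passing from $L^p$ to $L^q$ on the sphere costs about $(p-1)^{-j}$. For $a<1$ the gain exceeds the cost, and this forces extremal functions to be radial. The comparison breaks down as $p\to1$. There we first localize the extremal functions by means of the Euler--Lagrange equation.

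Section~\ref{sec2} treats radial functions. Section~\ref{sec3} contains the estimates on the sphere, and Section~\ref{sec4} those for the Hankel transforms and the kernel. Theorem~\ref{thm1} is proved in Section~\ref{sec5}, Theorem~\ref{thm2} in Section~\ref{sec6}, and Theorem~\ref{thm3} in Section~\ref{sec7}, where we also list the cases left open. Proposition~\ref{rad} and Lemma~\ref{LS} are auxiliary. We prove them for completeness and claim no priority for them.

\section{Proof of Theorem~\ref{thm1} in the radial case}\label{sec2}

Unless stated otherwise, $1<p<2$ and $\lambda_\kappa>0$. We write
\[
\eta=\lambda_\kappa,\quad \lambda=\lambda_{\kappa,a},\quad n=\lambda+1,\quad \theta=\frac1p-\frac1q,\quad \alpha=\frac nq,\quad \ell_j=\frac ja,
\]
\[
X=\frac{|x|^a}a,\quad Y=\frac{|y|^a}a,\quad x'=\frac x{|x|},\quad dm(X)=dm_n(X)=\frac{X^{n-1}\,dX}{\Gamma(n)}.
\]
Then $d\mu_{\kappa,a}(x)=dm(X)\,d\sigma_\kappa(x')$, where $\sigma_\kappa$ is the probability measure on $\Sp^{d-1}$ with density proportional to $v_\kappa$.

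Let $P_j$ be the orthogonal projection of $L^2(\sigma_\kappa)$ onto the space $\mathcal H_j$ of $\kappa$-spherical harmonics of degree $j$, and let $P_j(x',y')$ be its kernel. (For $d=1$ and $j\ge2$, $\mathcal H_j=0$.) By \cite[Sects.~4, 5]{BKO12}, see also \cite[Sects.~4, 5]{GIT23},
\begin{equation}\label{series}
B_{\kappa,a}(x,y)=\sum_{j\ge0}e^{-i\pi\ell_j}k_{\ell_j}(XY)P_j(x',y'),\qquad k_\ell(u)=\Gamma(n)u^{-\lambda/2}J_{\lambda+2\ell}(2\sqrt u).
\end{equation}
Thus $\F_{\kappa,a}$ acts on $L^2(m)\otimes\mathcal H_j$ as $e^{-i\pi\ell_j}H_{\ell_j}$, where
\[
H_\ell f(Y)=\int_0^\infty k_\ell(XY)f(X)\,dm(X).
\]
In particular, $H_0(e^{-bX})=b^{-n}e^{-Y/b}$.

\begin{proposition}\label{rad}
For every real $n>1/2$ we have $\|H_0f\|_{q,dm}\le A\|f\|_{p,dm}$. If $n>1$, equality holds only for $f=ce^{-bX}$, $b>0$.
\end{proposition}

\begin{proof}
We adapt Janson's flow \cite{Ja97} (see also \cite{IV19}) to the real dimension $N=2n>1$.

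\smallbreak
\textbf{1.} Let $r=p-1$. For a polynomial $P(\zeta)$ and $c\in\R$, put $P_c=e^{-c\mathcal D/2}P$, where $\mathcal D=4\zeta\partial_\zeta^2+2N\partial_\zeta$. If $P=\zeta^l$, then $P_c(\zeta)=l!\,(-2c)^lL_l^{\lambda}(\zeta/(2c))$. The generating function of the Laguerre polynomials shows that $H_0$ maps $L_l^\lambda(pX)e^{-X}$ to $(-r)^lL_l^\lambda(qY)e^{-Y}$. Hence it maps $P_1(2pX)e^{-X}$ to $P_{-r}(-2rqY)e^{-Y}$. Such functions are dense in $L^p\cap L^2(m)$, so it suffices to prove
\begin{equation}\label{hyper}
\bigl(\Ex|P_{-r}(-r\chi)|^q\bigr)^{p/q}\le\Ex|P_1(\chi)|^p,
\end{equation}
where $\chi$ has the chi-square distribution with $N$ degrees of freedom.

\smallbreak
\textbf{2.} Let $g=(g_1,g_2)$ be a random point of the half-plane $g_2>0$ with density proportional to $g_2^{N-2}e^{-|g|^2/(2t)}$. For $y\in\R$ put
\[
Z=(y+ig_1,ig_2),\qquad \zeta=Z_1^2+Z_2^2=u+iv,\qquad u=y^2-|g|^2,\quad v=2yg_1.
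\]
Let $W(\zeta)$ be a real $C^2$ function which, together with its derivatives, grows at most polynomially. Set
\[
\mathcal AW=2\re(4\zeta W_{\zeta\zeta}+2NW_\zeta),\qquad \mathcal BW=8|Z|^2W_{\zeta\bar\zeta},\qquad \Delta_y=\partial_y^2+\frac{N-1}y\,\partial_y.
\]
We claim that
\begin{equation}\label{two}
2\partial_t\Ex W=\Ex(\mathcal BW-\mathcal AW),\qquad \Delta_y\Ex W=\Ex(\mathcal BW+\mathcal AW).
\end{equation}
The law of $g$ solves the heat equation with generator $\frac12(\partial_1^2+\partial_2^2+\frac{N-2}{g_2}\partial_2)$, so the first identity follows from the chain rule. Next,
\[
(\mathcal A+\mathcal B)W-\partial_y^2W=2(N-1)W_u+4g_2^2W_{vv},\qquad \partial_yW=2yW_u+2g_1W_v.
\]
The second identity therefore reduces to $(N-1)\Ex(g_1W_v)=2y\,\Ex(g_2^2W_{vv})$. This is an integration by parts in $\phi$, where $g=|g|(\cos\phi,\sin\phi)$.

\smallbreak
\textbf{3.} Fix $\delta>0$. For $0\le s\le1$ take
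\[
t=r(1-s),\qquad c=s-t,\qquad W=|P_c(\zeta)|^q+\delta,\qquad U(s,y)=\Ex W.
\]
With $V_k=2Z_kP_c'(\zeta)/P_c(\zeta)$ we have $\partial_yW=q|P_c|^q\re V_1$ and
\[
\mathcal AW+2\partial_cW=\frac{q(q-2)}2|P_c|^q\re(V_1^2+V_2^2),\qquad \mathcal BW=\frac{q^2}2|P_c|^q(|V_1|^2+|V_2|^2).
\]
These expressions vanish at the zeros of $P_c$, because $q>2$. Since $p(q-2)=q(2-p)=q-p$, the identities \eqref{two} and the Cauchy--Schwarz inequality give
\begin{align*}
(2\partial_s+\Delta_y)U&=\Ex\bigl[p(\mathcal AW+2\partial_cW)+(2-p)\mathcal BW\bigr]\\
&=q(q-p)\,\Ex\bigl[|P_c|^q\bigl((\re V_1)^2+(\re V_2)^2\bigr)\bigr]\ge\Bigl(1-\frac pq\Bigr)\frac{U_y^2}U.
\end{align*}
Equivalently, $(2\partial_s+\Delta_y)U^{p/q}\ge0$. The function $U$ is even in $y$, and the law of $\sqrt{s\chi}$ solves the heat equation with generator $\frac12\Delta_y$. Hence $\Ex\,U(s,\sqrt{s\chi})^{p/q}$ is nondecreasing in $s$. Comparing $s=0$ with $s=1$ and letting $\delta\to0$, we get \eqref{hyper}.

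\smallbreak
\textbf{4.} Let $n>1$, and let $\widetilde H_0$ be the transform $H_0$ with parameter $n-\frac12$. The map $f\mapsto F(t,X)=f(t^2/2+X)$ preserves all Lebesgue norms if $\R\times\R_+$ carries the measure $(2\pi)^{-1/2}dt\,dm_{n-1/2}(X)$. It intertwines $H_0$ with $\F\otimes\widetilde H_0$, as one checks on the functions $e^{-bX}$, whose span is dense. Put $A_1=(p^{1/p}q^{-1/q})^{1/2}$. The bound for $\widetilde H_0$, Minkowski's inequality, and \eqref{BB} yield
\[
\|H_0f\|_q\le A_1^{2n-1}\bigl\|\,\|\F F(\cdot,X)\|_q\bigr\|_p\le A_1^{2n}\|F\|_p.
\]
If $f$ is extremal, then for almost every $X$ the even function $F(\cdot,X)$ gives equality in \eqref{BB}. By Lieb's theorem, $f$ has the form $ce^{-b\,\cdot}$ on $(X,\infty)$. It remains to let $X\to0$.
\end{proof}

\section{Estimates for $\kappa$-spherical harmonics}\label{sec3}

All our estimates are expressed through the function
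\[
I_q(\ell)=\lambda\int_{1/q}^{1/p}\log\Bigl(1+\frac\ell{\lambda s}\Bigr)ds=\int_0^\ell\log\frac{\lambda/p+t}{\lambda/q+t}\,dt,\qquad 2<q\le\infty.
\]
It increases in $\ell$ and in $q$, and
\begin{gather}
\frac{\ell\log(q-1)}{1+q\ell/\lambda}\le I_q(\ell)\le\ell\log(q-1)\qquad(q<\infty),\label{I1}\\
\theta K\log\Bigl(1+\frac{2\ell}K\Bigr)\le I_q(\ell)\le\frac q2\,\theta\lambda\log\Bigl(1+\frac{2\ell}\lambda\Bigr)\qquad(0<K\le\lambda),\label{I2}\\
\ell\log\frac n\ell\le I_\infty(\ell)\le1+\ell\log n\qquad(\ell\ge1).\label{I3}
\end{gather}
Indeed, \eqref{I1} follows from $\frac y{1+y}\le\log(1+y)\le y$. For \eqref{I2}, use Jensen's inequality in $s$ and the fact that $y^{-1}\log(1+y)$ decreases. For \eqref{I3}, note that $n/\ell\le1+\lambda/t\le n/\min(t,1)$ for $0<t\le\ell$.

\subsection{A logarithmic Sobolev inequality}
Let $\partial_i$ run over the $d$ partial derivatives and the divided differences
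\[
\partial_\xi f(x)=|\xi|\sqrt{\frac{\kappa(\xi)}2}\;\frac{f(x)-f(\sigma_\xi x)}{\langle\xi,x\rangle},
\]
where $\xi$ is a positive root and $\sigma_\xi$ is its reflection. Let $\gamma$ be the probability measure proportional to $e^{-|x|^2/2}v_\kappa(x)\,dx$, and let $L=-\Delta_\kappa+\langle x,\nabla\rangle$. Integration by parts gives
\begin{equation}\label{green}
\E(f,u):=\sum_i\int\partial_if\,\partial_iu\,d\gamma=\int f\,Lu\,d\gamma
\end{equation}
for every polynomial $u$. Here $f$ may be a $C^1$ function with polynomially bounded gradient. Since $\eta>0$, it may also be $e^{(1-b)|x|^2/4}h(x')$ with $0<b\le1$ and $h\in C^1(\Sp^{d-1})$. All functions in this subsection are real, unless stated otherwise.

Let $\Pi_l$ be the orthogonal projection of $L^2(\gamma)$ onto the polynomials of degree at most $l$, and let $Q_l=\Pi_l-\Pi_{l-1}$. On polynomials, $L$ is symmetric and does not raise the degree, so $LQ_l=lQ_l$.

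Extending functions on the sphere homogeneously of degree zero, put
\[
\E_S(h,g)=\sum_i\int\partial_ih\,\partial_ig\,d\sigma_\kappa,\qquad \E_S(h)=\E_S(h,h).
\]
Applying \eqref{green} to $f=h(x')$ and $u=|x|^jg(x')$, we obtain
\begin{equation}\label{eig}
\E_S(h,g)=j(j+2\eta)\int hg\,d\sigma_\kappa,\qquad g\in\mathcal H_j.
\end{equation}

\begin{lemma}\label{LS}
If $h\in C^1(\Sp^{d-1})$ and $\|h\|_2=1$, then
\[
\int h^2\log h^2\,d\sigma_\kappa\le(\eta+1)\log\Bigl(1+\frac{\E_S(h)}{\eta(\eta+1)}\Bigr)\le\frac{\E_S(h)}\eta.
\]
\end{lemma}

We argue through an extremal function, in the tradition of Rothaus \cite{Ro81}; see \cite{Ya26} for a recent variational approach on free groups.

\begin{proof}
\textbf{1.} Each $\partial_i$ lowers the degree. So for $u=\Pi_{l+1}f$ we have $\E(u,u)=\E(f,u)=\sum_i\int\Pi_l\partial_if\cdot\partial_iu\,d\gamma$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
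\sum_{k\le l+1}k\|Q_kf\|_2^2\le\sum_i\|\Pi_l\partial_if\|_2^2.
\end{equation}

\textbf{2.} Fix $0<\rho<p-1$ and $k\in\mathbb N$. Let $T=\sum_{l\le k}\rho^lQ_l$, and let $M\ge1$ be the maximum of $\int f\,Tf\,d\gamma$ over the unit ball of $L^p(\gamma)$. It is attained at some $f$, because $T$ has finite rank. Then $Tf=Mu$, where $u=|f|^{p-2}f$. Thus $u$ is a polynomial and $f=|u|^{q-2}u\in C^1$.

Put $f_t=f$ if $\partial_i$ is a derivative, and $f_t=tf+(1-t)f\circ\sigma_\xi$ if $\partial_i=\partial_\xi$. In both cases $\|f_t\|_p\le1$, and
\[
\partial_iu=(p-1)\,\partial_if\int_0^1|f_t|^{p-2}\,dt\qquad\text{on the set }\{\partial_if\ne0\}.
\]
By H\"older's inequality, the integral of $|\partial_if|^2|f_t|^{p-2}$ over this set is at least $\|\partial_if\|_p^2$. Hence $\E(f,u)\ge(p-1)\sum_i\|\partial_if\|_p^2$.

The operator $T$ is a nonnegative combination of the $\Pi_l$. Therefore \eqref{green} and \eqref{lower} give
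\[
\frac M\rho\,\E(f,u)=\sum_{l\le k}l\rho^{l-1}\|Q_lf\|_2^2\le\sum_i\int\partial_if\cdot T\partial_if\,d\gamma\le M\sum_i\|\partial_if\|_p^2\le\frac M{p-1}\,\E(f,u).
\]
Since $\rho<p-1$, all these terms vanish. So $f$ is constant and $M=1$.

\smallbreak
\textbf{3.} Letting $k\to\infty$ and $\rho\to p-1$, we get $\sum_l(p-1)^l\|Q_lf\|_2^2\le\|f\|_p^2$ for all $f$. For the functions allowed in \eqref{green}, this and \eqref{lower} imply $\|f\|_2^2-\|f\|_p^2\le(2-p)\E(f,f)$. As $p\to2$, we obtain
\[
\int f^2\log f^2\,d\gamma\le2\E(f,f),\qquad\|f\|_2=1.
\]
Take $f=b^{(\eta+1)/2}e^{(1-b)|x|^2/4}h(x')$. With respect to $f^2d\gamma$, the means of $|x|^2$ and $|x|^{-2}$ are $(2\eta+2)/b$ and $b/(2\eta)$. The inequality becomes
\[
\int h^2\log h^2\,d\sigma_\kappa\le(\eta+1)(b-1-\log b)+\frac b\eta\,\E_S(h).
\]
Finally, choose $1/b=1+\E_S(h)/(\eta(\eta+1))$.
\end{proof}

\begin{lemma}\label{harm}
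For complex-valued $h\in L^p(\sigma_\kappa)$,
\begin{gather}
\sum_{j\ge0}(q-1)^{-j(1+\ell_j/\lambda)}\|P_jh\|_2^2\le\|h\|_p^2,\label{S1}\\
\|P_jh\|_2^2\le e^{(a+2/\lambda)I_q(\ell_j)}\|h\|_p^2,\qquad |P_j(x',y')|\le e^{(a+2/\lambda)I_\infty(\ell_j)}.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
We follow Gross \cite{Gr75}. Since $\|\re h\|_p^2+\|\operatorname{Im}h\|_p^2\le\|h\|_p^2$, it is enough to consider real functions. Write $g^{[t]}=|g|^t\operatorname{sign}g$. For a polynomial $g$ and $t\ge2$, the chain rule and the Cauchy--Schwarz inequality give the Stroock--Varopoulos inequality
\begin{equation}\label{SV}
\E_S(g^{[t/2]})\le\frac{t^2}{4(t-1)}\,\E_S(g^{[t-1]},g).
\end{equation}

Let $g_s=\sum_je^{-sj(j+2\eta)}P_jg$ and $t(s)=1+e^{4\eta s}$. By Lemma~\ref{LS}, \eqref{eig}, and \eqref{SV}, the derivative of $\log\|g_s\|_{t(s)}$ is nonpositive. Thus $\|g_s\|_q\le\|g\|_2$ when $t(s)=q$. The dual inequality is \eqref{S1}, because $\ell_j/\lambda=j/(2\eta)$.

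Now let $g\in\mathcal H_j$, $\delta=\ell_j/\lambda$, and $t=1/s\ge2$. The same three facts give
\begin{align*}
-\frac d{ds}\log\|g\|_{1/s}=\int\frac{|g|^t}{\|g\|_t^t}\log\frac{|g|^t}{\|g\|_t^t}\,d\sigma_\kappa&\le(\eta+1)\log\Bigl(1+\frac{\delta(1+\delta)}{s(1-s)}\Bigr)\\
&=(\eta+1)\log\Bigl[\Bigl(1+\frac\delta s\Bigr)\Bigl(1+\frac\delta{1-s}\Bigr)\Bigr].
\end{align*}
Integrating over $[1/q,1/2]$, we get $\|g\|_q^2\le e^{(2\eta+2)I_q(\ell_j)/\lambda}\|g\|_2^2$, also in the limit $q=\infty$. Since $2\eta=a\lambda$, duality yields \eqref{S2}.
\end{proof}

\subsection{Admissible weights}
We call a positive sequence $(w_j)_{j\ge0}$ with $w_0=1$ \emph{admissible} for $p$ if
\[
\sum_{j\ge0}w_j\|P_jh\|_2^2\le\|h\|_p^2,\qquad h\in L^p(\sigma_\kappa).
\]
To construct such sequences, we use the inequality of Ricard and Xu \cite[Theorem 1]{RX16},
\begin{equation}\label{RX}
|P_0h|^2+(p-1)\|h-P_0h\|_p^2\le\|h\|_p^2,
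\end{equation}
in the way it is used for free groups in \cite[Sect.~3]{RX16}.

From here to the end of Section~\ref{sec5}, we assume $a\le a_0<1$ and put $\eps=(1-a_0)/8$. Note that $\ell_j\ge j$. \emph{All constants, and the meaning of ``large $\lambda$'', depend only on $a_0$.} Lemmas~\ref{hank} and~\ref{crit} do not involve $a_0$.

\begin{lemma}\label{adm}
There is $\alpha_0\ge4/\eps$ such that the following holds for large $\lambda$.

\smallbreak
\textup{(i)} If $\alpha\ge\alpha_0$, then $w_j=e^{-(1-2\eps)I_q(\ell_j)}$ is admissible.

\smallbreak
\textup{(ii)} If $\alpha\le\alpha_0$, then there is an admissible sequence with
\[
w_j^{-1}\le C\min\bigl\{q^{(1-5\eps)\ell_j},\ \alpha^{-1/\eps}\ell_j^2\,e^{(1-6\eps)I_\infty(\ell_j)}\bigr\},\qquad j\ge1.
\]
\end{lemma}

\begin{proof}
Let $q_0=2+2\eps$, $\theta_0=1-2/q_0$, and $\tau=1-(q_0-1)^{-\eps}$. Suppose first that $q\ge q_0$. We may assume $a+2/\lambda\le1-7\eps$. Apply \eqref{S2} to $h-P_0h$, and use \eqref{RX} and $\sum_{j\ge1}\ell_j^{-2}\le2$. This gives
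\[
|P_0h|^2+\sum_{j\ge1}\frac{e^{-(1-7\eps)I_q(\ell_j)}}{2(q-1)\ell_j^2}\|P_jh\|_2^2\le\|h\|_p^2.
\]
Add $\tau$ times this inequality to $1-\tau$ times \eqref{S1}. Writing $\ell=\ell_j$, $j\ge1$, we obtain an admissible sequence such that
\begin{align}
w_j^{-1}&\le(q-1)^{(1-6\eps)\ell}&&\text{if }\ell\le\eps\lambda,\label{W1}\\
w_j^{-1}&\le2\tau^{-1}(q-1)\,\ell^2e^{(1-7\eps)I_q(\ell)}&&\text{for all }\ell.\label{W2}
\end{align}

(i) Put $\ell_*=\eps\lambda/q\ge\eps\alpha_0/2$. If $\ell\le\ell_*$, then \eqref{W1} and \eqref{I1} give $w_j^{-1}\le e^{(1-5\eps)I_q(\ell)}$. If $\ell>\ell_*$, then \eqref{I1}, and \eqref{I2} with $K=2/(\eps\theta_0)$, give
\[
I_q(\ell)\ge I_q(\ell_*)\ge\frac{\eps\alpha_0}4\log(q-1),\qquad \eps I_q(\ell)\ge2\log\frac\ell K.
\]
Since $q-1\ge q_0-1>1$, we can fix $\alpha_0$ so large that both $2\tau^{-1}(q-1)$ and $\ell^2$ are at most $e^{2\eps I_q(\ell)}$. By \eqref{W2}, the sequence $e^{-(1-3\eps)I_q(\ell_j)}$ is then admissible for $q_0\le q\le n/\alpha_0$.

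Now let $2<q<q_0$. For large $\lambda$ the previous conclusion applies to $q_0$. Interpolating it with Parseval's identity (Stein's theorem), we find that $e^{-(1-3\eps)(\theta/\theta_0)I_{q_0}(\ell_j)}$ is admissible for $p$. By \eqref{I2}, $(\theta/\theta_0)I_{q_0}\le(1+\eps)I_q$. This proves (i).

\smallbreak
(ii) For large $\lambda$ we have $q\ge q_0$ and $1/\eps\le\eps\lambda$. If $\ell\le1/\eps$, use \eqref{W1} together with the bound $q^\ell=\alpha^{-\ell}n^\ell\le(\ell/\alpha)^\ell e^{I_\infty(\ell)}$ from \eqref{I3}. If $\ell>1/\eps$, use \eqref{W2} together with
\[
I_q(\ell)\le\min\{\ell\log q,I_\infty(\ell)\},\qquad q\ell^2\le Cq^{2\eps\ell},\qquad q=\frac n\alpha\le\frac{e^{\eps I_\infty(1/\eps)}}{\eps\alpha}\le\frac{e^{\eps I_\infty(\ell)}}{\eps\alpha}.\qedhere
\]
\end{proof}

\section{Estimates for the Hankel transforms and for the kernel}\label{sec4}

As in the work on Pitt's inequality (see \cite{GIT16} and the references there), we use the Mellin transform. The Mellin--Barnes formula \cite[Sect.~6.5]{Wa66} reads
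\begin{equation}\label{MB}
k_\ell(u)=\frac{\Gamma(n)}{2\pi}\int_\R\frac{\Gamma(\ell+c+i\tau)}{\Gamma(n+\ell-c-i\tau)}\,u^{-c-i\tau}\,d\tau,\qquad-\ell<c<\frac\lambda2.
\end{equation}
Let $\psi=\Gamma'/\Gamma$. For $x\ge x_0>0$,
\[
\re\psi(x+i\tau)-\psi(x)=\sum_{l\ge0}\frac{\tau^2}{(x+l)((x+l)^2+\tau^2)}\ge\frac12\log\Bigl(1+\frac{\tau^2}{x^2}\Bigr)\ge\frac{x_0^2}{2x^2}\log\Bigl(1+\frac{\tau^2}{x_0^2}\Bigr).
\]
Integration over $x\in[x_0,x_1]$ gives
\begin{equation}\label{gam}
\Bigl|\frac{\Gamma(x_0+i\tau)}{\Gamma(x_1-i\tau)}\Bigr|\le\frac{\Gamma(x_0)}{\Gamma(x_1)}\Bigl(1+\frac{\tau^2}{x_0^2}\Bigr)^{-x_0(x_1-x_0)/(2x_1)},\qquad0<x_0<x_1.
\end{equation}
We write $\|H_\ell\|$ for the norm from $L^p(m)$ to $L^q(m)$.

\begin{lemma}\label{hank}
If $\alpha\ge4$ and $\ell\ge0$, then
\[
\|H_\ell\|\le A\exp\Bigl(\frac{3\theta}\alpha-\frac\lambda n\,I_q(\ell)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $x_0=n/q+\ell$ and $x_1=n/p+\ell$, so that $x_1-x_0=n\theta$. For $f\in C_c^\infty(0,\infty)$, insert \eqref{MB} into $H_\ell f$, integrate in $X$, and then move the line of integration to $c=\alpha$. We see that $e^{ns/q}H_\ell f(e^s)$ is obtained from $e^{nt/p}f(e^t)$ by a reflection and the Fourier multiplier $\Gamma(x_0+i\tau)/\Gamma(x_1-i\tau)$. Using \eqref{BB} on $\R$ twice, with H\"older's inequality in between, we get
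\[
\|H_\ell\|\le p^{1/p}q^{-1/q}\Bigl(\frac{\Gamma(n)}{2\pi}\int_\R\Bigl|\frac{\Gamma(x_0+i\tau)}{\Gamma(x_1-i\tau)}\Bigr|^{1/\theta}d\tau\Bigr)^\theta.
\]
Let $k=nx_0/x_1\ge\alpha$. We have $\int_\R(1+y^2)^{-k/2}dy=\int_{-\pi/2}^{\pi/2}\cos^{k-2}\phi\,d\phi\le\sqrt{2\pi/(k-2)}$. Hence, by \eqref{gam},
\[
\|H_\ell\|\le p^{1/p}q^{-1/q}\,\frac{\Gamma(x_0)}{\Gamma(x_1)}\Bigl(\Gamma(n)\sqrt{\frac{x_0x_1}{2\pi n}}\;e^{1/(k-2)}\Bigr)^\theta.
\]
Now use $\Gamma(n)\le\sqrt{2\pi/n}\,(n/e)^ne^{1/(12n)}$ and $\psi(x)\ge\log x-\frac1{2x}-\frac1{12x^2}$. The error terms satisfy $\frac1{12n}+\frac n{12x_0x_1}+\frac1{k-2}\le\frac3\alpha$. Therefore
\[
\|H_\ell\|\le e^{3\theta/\alpha}R(\ell),\qquad R(\ell)=p^{1/p}q^{-1/q}\,n^{\lambda\theta}\,x_0^{x_0-1/q}x_1^{1/p-x_1}.
\]
Finally, $R(0)=A$ and
\[
\frac{R'(\ell)}{R(\ell)}=-\log\frac{x_1}{x_0}+\frac\ell{nx_0}\Bigl(1-\frac{x_0}{x_1}\Bigr)\le-\frac\lambda n\log\frac{x_1}{x_0}\le-\frac\lambda n\,I_q'(\ell).\qedhere
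\]
\end{proof}

Fix an integer $\nu\ge2\alpha_0$. For $\ell\ge1$, average the bound $I_\infty(\ell)\ge I_\infty(1)\ge\log n$ with the lower bound in \eqref{I2} for $K=(4\nu+6)/\eps$. For large $\lambda$ this gives
\begin{equation}\label{small}
\ell^{2\nu+3}e^{-\eps I_\infty(\ell)}\le Cn^{-\eps/2},\qquad\ell\ge1.
\end{equation}

\begin{lemma}\label{ker}
For large $\lambda$, all $\ell\ge1$, and all $z>0$,
\begin{equation}\label{kl}
|k_\ell(nz)|\le(z/n)^\ell,\qquad |k_\ell(nz)|\le C\ell^{2\nu+1}e^{-I_\infty(\ell)}\min\{z,z^{-\nu}\}.
\end{equation}
Moreover, there is a constant $c_0\in(0,1)$ such that, for large $\lambda$,
\begin{equation}\label{B}
|B_{\kappa,a}(x,y)|\le(1+c_0XY/n)^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{kl} follows from $|J_\mu(w)|\le(w/2)^\mu/\Gamma(\mu+1)$ and $\Gamma(n+2\ell)\ge n^{2\ell}\Gamma(n)$. For $z\le1$ it implies the second bound, by \eqref{I3}.

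For $z\ge1$ take $c=\nu$ in \eqref{MB}, so that $x_0=\ell+\nu$ and $x_1-x_0=n-2\nu$. Then $x_0(x_1-x_0)/x_1\ge2$ for large $\lambda$, and \eqref{gam} gives, for every $\ell\ge0$,
\begin{equation}\label{far}
z^\nu|k_\ell(nz)|\le\frac{\Gamma(n)\Gamma(\ell+\nu+1)}{n^\nu\,\Gamma(n+\ell-\nu)}\le C(1+\ell)^{2\nu}\,\frac{\Gamma(\lambda+1)\Gamma(\ell+1)}{\Gamma(\lambda+\ell+1)}.
\end{equation}
Since $e^{-I_\infty(\ell)}=\lambda^\lambda\ell^\ell(\lambda+\ell)^{-\lambda-\ell}$, Stirling's formula bounds the last fraction by $C\sqrt\ell\,e^{-I_\infty(\ell)}$ for $\ell\ge1$. This proves \eqref{kl}.

Let $z=XY/n$. By \eqref{series}, \eqref{S2}, \eqref{kl}, and \eqref{small},
\[
|B_{\kappa,a}(x,y)-k_0(nz)|\le Cn^{-\eps/2}\min\{z,z^{-\nu}\}.
\]
For $z\le1$, the alternating series $k_0(nz)=\sum_l(-nz)^l/(l!\,(n)_l)$ gives $0\le k_0(nz)\le1-z/2$. As $n\to\infty$, $k_0(nz)\to e^{-z}$ locally uniformly, while $|k_0(nz)|\le Cz^{-\nu}$ by \eqref{far}. Thus, for large $\lambda$,
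\[
|B_{\kappa,a}|\le1-z/4\quad(z\le1),\qquad |B_{\kappa,a}|\le\min\{3/4,\,Cz^{-\nu}\}\quad(z\ge1).
\]
This implies \eqref{B} with a sufficiently small $c_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm1} in the general case}\label{sec5}

The case $p=2$ is the Plancherel theorem, and the case $p=1$ follows from \eqref{B}. Let $1<p<2$, and let $f,h$ be unit vectors in $L^p(\mu_{\kappa,a})$. Put
\[
f_j(X)=P_jf(X,\cdot),\qquad\Phi_f(X)=\|f(X,\cdot)\|_{p,d\sigma_\kappa},\qquad N_j(f)^2=\int_{\Phi_f>0}\|f_j\|_2^2\,\Phi_f^{p-2}\,dm,
\]
and similarly for $h$. By H\"older's inequality and the definition of an admissible sequence,
\begin{equation}\label{N}
\|f_j\|_{L^p(m;\mathcal H_j)}\le N_j(f),\qquad\sum_{j\ge0}w_jN_j(f)^2\le1.
\end{equation}
If $f,h$ also belong to $L^2$, then
\begin{equation}\label{form}
\int\F_{\kappa,a}(f)\,\overline h\,d\mu_{\kappa,a}=\sum_{j\ge0}e^{-i\pi\ell_j}\Lambda_j,\qquad\Lambda_j=\int\langle H_{\ell_j}f_j,h_j\rangle_{\mathcal H_j}\,dm.
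\end{equation}

\begin{lemma}\label{crit}
Let $(w_j)$ be admissible and $0<\vartheta<1$.

\smallbreak
\textup{(i)} If the pair $f,h$ satisfies
\begin{equation}\label{goal}
|\Lambda_j|\le\vartheta Aw_jN_j(f)N_j(h),\qquad j\ge1,
\end{equation}
then $\sum_j|\Lambda_j|\le A$. Equality is possible only if $f$ is radial.

\smallbreak
\textup{(ii)} If $\|H_{\ell_j}\|\le\vartheta Aw_j$ for all $j\ge1$, then \eqref{main} holds, with equality exactly for $ce^{-b|x|^a}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{rad}, $|\Lambda_0|\le AN_0(f)N_0(h)$. So \eqref{N} and \eqref{goal} give
\[
\sum_{j\ge0}|\Lambda_j|\le A-\frac{(1-\vartheta)A}2\sum_{j\ge1}w_j\bigl(N_j(f)^2+N_j(h)^2\bigr),
\]
which proves (i).

Since $p\le2\le q$, Minkowski's inequality shows that $H_\ell$ has the same norm on Hilbert space valued functions. Under the assumption of (ii), \eqref{goal} therefore holds for all pairs, and \eqref{form} extends to $L^p\times L^p$ by continuity. Now apply (i) and Proposition~\ref{rad}.
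\end{proof}

We distinguish three ranges of $\alpha=n/q$. The constant $\alpha_1\in(0,1)$ is fixed in Subsection~\ref{sub3} and does not depend on $\lambda$.

\subsection{The case $\alpha\ge\alpha_0$}
For large $\lambda$ we have $\lambda/n\ge1-\eps$. Also $I_q(\ell_j)\ge\theta$ for $j\ge1$, by \eqref{I2} with $K=1$. Lemmas~\ref{adm}(i) and~\ref{hank} give
\[
\frac{\|H_{\ell_j}\|}{Aw_j}\le\exp\Bigl(\frac{3\theta}{\alpha_0}-\eps I_q(\ell_j)\Bigr)\le e^{-\eps\theta/4}<1,
\]
so Lemma~\ref{crit}(ii) applies.

\subsection{The case $\alpha_1\le\alpha\le\alpha_0$}
For any $\alpha\le\alpha_0$, take $(w_j)$ from Lemma~\ref{adm}(ii) and substitute
\[
X=\frac{ne^t}{\sqrt q},\qquad Y=\frac{ne^s}{\sqrt q},\qquad dm(X)=\varrho(t)\,dt,\quad\varrho(t)=\frac{X^n}{\Gamma(n)}.
\]
Then $XY/n=\alpha e^{t+s}$. Since $A\ge q^{-\alpha}$ and $\Gamma(n)\ge(n/e^2)^n$, we have
\begin{equation}\label{jac}
(\varrho(t)\varrho(s))^{1/q}\le Ae^{\alpha(t+s+4)}.
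\end{equation}
Put
\[
K_j(t)=e^{\alpha(t+4)}|k_{\ell_j}(n\alpha e^t)|,\qquad F_j=\varrho^{1/p}\|f_j\|_2,\qquad G_j=\varrho^{1/p}\|h_j\|_2.
\]
By \eqref{jac},
\begin{equation}\label{conv}
|\Lambda_j|\le A\iint K_j(t+s)F_j(t)G_j(s)\,dt\,ds.
\end{equation}
In the same way, Young's inequality gives $\|H_{\ell_j}\|\le A\|K_j\|_{L^{q/2}(\R)}$.

With $z=\alpha e^t$ we have $e^{\alpha(t+4)}\le Cz^\alpha$ and $z^\alpha\min\{z,z^{-\nu}\}\le\min\{z,z^{-1}\}$. Hence \eqref{kl}, \eqref{small}, and Lemma~\ref{adm}(ii) imply
\begin{equation}\label{Kj}
\|K_j\|_{L^r(\R)}\le C\alpha^{-1/\eps}n^{-\eps/2}w_j,\qquad1\le r\le\infty,\quad j\ge1.
\end{equation}
If $\alpha\ge\alpha_1$ and $\lambda$ is large, then $\|H_{\ell_j}\|\le\frac12Aw_j$, and Lemma~\ref{crit}(ii) applies again.

\subsection{The case $\alpha<\alpha_1$}\label{sub3}
Here we prove \eqref{goal} only for extremal pairs. Since $\nu\ge2\alpha$, Bernoulli's inequality gives
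\begin{equation}\label{Q}
e^{\alpha(t+4)}(1+c_0\alpha e^t)^{-\nu}\le\bigl(e^{t+4}(1+c_0e^t)^{-2}\bigr)^\alpha\le e^{\alpha(C_1-|t|)},\qquad C_1=4+2\log\frac1{c_0}.
\end{equation}
By \eqref{jac}, \eqref{Q}, and Young's inequality, $\F_{\kappa,a}$ is bounded from $L^p$ to $L^q$ and is given by an absolutely convergent integral. The proof of \eqref{B} also bounds the sum of the absolute values of the terms of \eqref{series}. So \eqref{form} holds for all $f,h\in L^p$.

Let $D$ be a ball centered at the origin, or $D=\R^d$. Let $M$ be the norm of $1_D\F_{\kappa,a}1_D$ from $L^p$ to $L^q$. \emph{We claim that if $M\ge A$ and $\int\F_{\kappa,a}(f)\overline h\,d\mu_{\kappa,a}=M$ for unit vectors $f,h$ supported in $D$, then \eqref{goal} holds with $\vartheta=\frac12$.}

The claim implies the theorem. Indeed, if \eqref{main} fails, then $M>A$ for some ball $D$. The kernel is continuous, so the truncated operator is compact and $M$ is attained. This contradicts Lemma~\ref{crit}(i). Taking next $D=\R^d$, we see that every extremal function is radial, and Proposition~\ref{rad} identifies it.

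To prove the claim, set
\[
\alpha_1=e^{-32C_1/\eps},\qquad T=\eps\log\frac1\alpha\ge32C_1,\qquad\delta=e^{-nT/32}.
\]
Then $\alpha T\le1$, and $2T\delta<\frac12$ for $n\ge32$.

\smallbreak
\textbf{1.} The functions $\varphi_f=\varrho\,\Phi_f^p$ and $\varphi_h=\varrho\,\Phi_h^p$ are probability densities on $\R$. Equality in H\"older's inequality gives
\[
A|f(x)|^{p-1}\le M|f(x)|^{p-1}\le\int|B_{\kappa,a}(x,y)||h(y)|\,d\mu_{\kappa,a}(y).
\]
By \eqref{B}, \eqref{jac}, and \eqref{Q},
\[
\varphi_f(t)^{1/q}\le e^{\alpha C_1}\int e^{-\alpha|t+s|}\varphi_h(s)^{1/p}\,ds.
\]
Split the exponential into two equal factors and apply H\"older's inequality. Since $\int_\R e^{-n|s|/2}ds\le1$, we get
\[
\varphi_f(t)\le e^{nC_1}\Bigl(\int e^{-\alpha|t+s|/2}\varphi_h(s)\,ds\Bigr)^{q-1}.
\]
After a change on a null set, this holds for every $t$.

If $\int_{|t+s|\le T}\varphi_h(s)\,ds\le\frac12$, then the integral in parentheses is at most $\frac12(1+e^{-\alpha T/2})\le e^{-\alpha T/8}$. As $(q-1)\alpha\ge n/2$, it follows that $\varphi_f(t)\le e^{n(C_1-T/16)}\le\delta$. Thus
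\begin{equation}\label{loc}
\varphi_f(t)>\delta\quad\Longrightarrow\quad\int_{|t+s|\le T}\varphi_h(s)\,ds>\frac12.
\end{equation}
The same holds with $f$ and $h$ interchanged.

\smallbreak
\textbf{2.} Suppose that $\varphi_f(t)>\delta$ and $\varphi_h(s)>\delta$. By \eqref{loc} and $2T\delta<\frac12$, there is $s_1$ with $|t+s_1|\le T$ and $\varphi_h(s_1)>\delta$. Each of the intervals of radius $T$ around $-s$ and $-s_1$ carries more than half of the mass of $\varphi_f$, so they intersect. Therefore $|t+s|\le3T$.

\smallbreak
\textbf{3.} By step 2, the domain of integration in \eqref{conv} is covered by the three sets
\[
\{t+s\le3T\},\qquad\{\varphi_f(t)\le\delta\},\qquad\{\varphi_h(s)\le\delta\}.
\]
For $t\le3T$, the first bound in \eqref{kl} gives $K_j(t)\le e^7(e^t/q)^{\ell_j}$. Since $e^T=\alpha^{-\eps}\le q^\eps$ and $q>n$, Lemma~\ref{adm}(ii) yields
\[
\|K_j1_{t\le3T}\|_{q/2}\le e^7q^{-(1-3\eps)\ell_j}\le Cn^{-2\eps}w_j.
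\]
By Young's inequality and \eqref{N}, the first set contributes at most $Cn^{-2\eps}Aw_jN_j(f)N_j(h)$.

Next, $\int_{\varphi_f>0}F_j^2\varphi_f^{-\theta}\,dt=N_j(f)^2$. For large $\lambda$ we have $\theta\ge\frac12$ and $\delta^{\theta/2}\le\alpha^{\eps n/128}\le\alpha^{1/\eps}$. Hence
\[
\|F_j1_{\varphi_f\le\delta}\|_2\le\alpha^{1/\eps}N_j(f).
\]
Apply Young's inequality on $L^2\times L^p$, and \eqref{Kj} with $\frac1r=\frac12+\frac1q$. The second set contributes at most $Cn^{-\eps/2}Aw_jN_j(f)N_j(h)$. The third set is treated symmetrically.

For large $\lambda$, the three bounds add up to \eqref{goal} with $\vartheta=\frac12$. This proves the claim and Theorem~\ref{thm1}.\qed

\section{The case $\kappa\equiv0$. Proof of Theorem~\ref{thm2}}\label{sec6}

\subsection{The Kobayashi--Mano operator}
Let $a=1$, $d\ge2$, and $1\le p\le2$. Then $n=d-1$. By \cite[Example 4.18]{BKO12},
\[
B_{0,1}(x,y)=j_{n/2-1}\bigl(\sqrt{2(|x||y|+\langle x,y\rangle)}\bigr),\qquad j_{n/2-1}(|z|)=\int_{\Sp^{n-1}}e^{-i\langle z,\omega\rangle}\,d\omega,
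\]
where $d\omega$ is the normalized surface measure. Introduce parabolic coordinates
\[
x=\Bigl(\frac{r^2-|u|^2}2,\,ru\Bigr),\qquad y=\Bigl(\frac{|v|^2-\rho^2}2,\,\rho v\Bigr),\qquad r,\rho>0,\quad u,v\in\R^n.
\]
Then $2|x|=r^2+|u|^2$, $dx=2|x|r^{n-1}\,dr\,du$, and
\[
2(|x||y|+\langle x,y\rangle)=|\rho u+rv|^2.
\]
Thus $d\mu_{0,1}(x)=d\widetilde m(r)\,(2\pi)^{-n/2}du$, where $\widetilde m$ is the image of $(2\pi)^{-n/2}du$ under $u\mapsto|u|$. The constant is correct, because $e^{-|x|}$ has integral one for both measures.

Let $f,h\in C_c(\R^d)$. Denote by $\widehat f(r,\cdot)$ and $\widehat h(\rho,\cdot)$ their Fourier transforms in $u$ and $v$. Fubini's theorem gives
\[
\int\F_{0,1}(f)\,h\,d\mu_{0,1}=\iint\int_{\Sp^{n-1}}\widehat f(r,\rho\omega)\,\widehat h(\rho,r\omega)\,d\omega\,d\widetilde m(r)\,d\widetilde m(\rho).
\]
Let $F(r,\rho)$ and $G(r,\rho)$ be the $L^q(d\omega)$ norms of the two factors. Since $q\ge2$, the inner integral is at most $FG$ in absolute value. By \eqref{BB} in $\R^n$,
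\[
\|F\|_{L^p_r(L^q_\rho)}\le A^{1/2}\|f\|_p,\qquad\|G\|_{L^p_\rho(L^q_r)}\le A^{1/2}\|h\|_p.
\]
The inequalities of H\"older and Minkowski now give
\[
\iint FG\,d\widetilde m\,d\widetilde m\le\|F\|_{L^p_r(L^q_\rho)}\|G\|_{L^q_r(L^p_\rho)}\le\|F\|_{L^p_r(L^q_\rho)}\|G\|_{L^p_\rho(L^q_r)}\le A\|f\|_p\|h\|_p.
\]
This proves the first case.

\subsection{An explicit range for $a<1$}
In the second case, $\lambda=(d-2)/a\ge d+4q$, so $\alpha\ge4$. Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Li83}, in Beckner's form on $\Sp^{d-1}$ \cite{Be93}, states that the sequence
\[
w_j=\prod_{l=0}^{j-1}\frac{(d-1)/q+l}{(d-1)/p+l}
\]
is admissible. Since $\frac1y\le(1+\frac1{2y})\log(1+\frac1y)$ and $\ell_j/\lambda=j/(d-2)$, we have
\[
\log\frac1{w_j}\le\int_{(d-1)/q}^{(d-1)/p}\Bigl(1+\frac1{2x}\Bigr)\log\Bigl(1+\frac jx\Bigr)dx\le\frac{d-1+q/2}\lambda\,I_q(\ell_j).
\]
By \eqref{I2}, $I_q(\ell_j)/\lambda\ge\theta\log\frac d{d-2}\ge2\theta/d$ for $j\ge1$. Also $\lambda/n\ge(\lambda-1)/\lambda$. Lemma~\ref{hank} therefore gives
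\[
\log\frac{\|H_{\ell_j}\|}{Aw_j}\le\frac{3\theta q}n-\Bigl(\lambda-d-\frac q2\Bigr)\frac{2\theta}d\le-\frac{4\theta q}d.
\]
Lemma~\ref{crit}(ii) completes the proof.\qed

\section{Parameters for which the Gaussian is not extremal}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Here $\lambda_\kappa$ may have either sign, and $n>0$ because $a>1$. Let $|z|=1$ and $f=(1+\delta zx_1)e^{-X}$. By \cite[Theorem 5.1]{BKO12},
\[
\F_{\kappa,a}(f)=(1+\delta e^{-i\pi/a}zy_1)e^{-Y}.
\]
With respect to the probability measure $p^ne^{-pX}d\mu_{\kappa,a}$, the coordinate $x_1$ has mean zero and variance $cp^{-2/a}$, where $c>0$ does not depend on $p$. By Taylor's formula,
\[
\frac{\|f\|_p}{\|e^{-X}\|_p}=1+\frac{c\delta^2}4\,p^{-2/a}\bigl(p+(p-2)\re z^2\bigr)+O(\delta^3),\qquad\delta\to0+.
\]
The same formula holds for $\F_{\kappa,a}(f)$, with $q$ and $e^{-i\pi/a}z$ in place of $p$ and $z$.

Put $r=p-1=p/q$ and $u=\frac2a-1\in(-1,0)\cup(0,1)$. If \eqref{main} holds, then comparing the coefficients of $\delta^2$ for all $z$ gives
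\[
(1-r)\,|1-r^ue^{-i\pi u}|\le(1+r)(1-r^u).
\]
For $u<0$ the right-hand side is negative, which is impossible. For $0<u<1$, square both sides and write $r=e^{-2t}$, $t>0$. The inequality becomes
\[
\sin\frac{\pi u}2\le\frac{\sinh ut}{\sinh t}.
\]
The left-hand side is greater than $u$ and the right-hand side is less than $u$, a contradiction.
\end{proof}

\begin{remark}
(i) Some lower bound on $\lambda_{\kappa,a}$ is necessary in Theorem~\ref{thm1}. For $d=1$, $a\le1$, and $\lambda_{\kappa,a}=-\frac12$, one has $\|B_{\kappa,a}\|_\infty>1$ by \cite[Theorem 1.2]{GIT23}. Since $A\to1$ as $p\to1$, inequality \eqref{main} then fails for $p$ close to $1$.

\smallbreak
(ii) We expect \eqref{main} to hold for all $d\ge3$, $\kappa\ge0$, and $0<a\le1$. Our results leave this open for moderate $\lambda_{\kappa,a}$, and for $a=1$ with $\kappa\not\equiv0$. They also do not cover the Dunkl transform, $a=2$.
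\end{remark}

\end{document}
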